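\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd,enumitem}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\EL}{\ensuremath{\mathcal{EL}}}
\newcommand{\NN}{\textsc{2NExpTime}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\At}{\mathsf{At}}
\newcommand{\NV}{\mathsf{At_{nv}}}
\newcommand{\rd}{\mathsf{rd}}
\newcommand{\dep}{\mathsf{depth}}
\newcommand{\crit}{\mathsf{crit}}
\newcommand{\full}{\mathsf{full}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\nsub}{\not\sqsubseteq}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}

\title{Disunification in $\mathcal{EL}$ is 2NExpTime-Complete}
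\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Disunification adds negative constraints to unification. For the description logic \EL, Baader, Borgwardt, and Morawska proved NP-completeness when every negative constraint has a ground side, and left open the decidability and complexity of the general problem. We show that the general problem is \NN-complete. The upper bound rests on the fact that every solvable problem has a solution of doubly exponential size. The lower bound needs only two role names and no concept constants. Both bounds also hold if solutions may contain variables or new symbols.
\end{abstract}

\maketitle

\section{Introduction}

The description logic \EL{} builds concepts from names by conjunction, existential restriction, and the top concept. Its subsumption problem is tractable, and it underlies several large biomedical ontologies. In a large ontology, one notion may be defined twice in different words. Unification was proposed in~\cite{BaNa01} as a way of finding such duplicates, and unification in \EL{} is NP-complete~\cite{BaMo10}.

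To give an example in the style of~\cite{BBM16}, consider the concepts
\begin{gather*}
\mathsf{Car}\sqcap\exists\mathsf{part}.(\mathsf{E\_motor}\sqcap\exists\mathsf{position}.\mathsf{Rear}),\\
\mathsf{Car}\sqcap\exists\mathsf{part}.(\mathsf{Rear\_part}\sqcap\mathsf{Motor}\sqcap\exists\mathsf{power}.\mathsf{Electric}).
\end{gather*}
They become equivalent if we substitute $\mathsf{Motor}\sqcap\exists\mathsf{power}.\mathsf{Electric}$ for $\mathsf{E\_motor}$ and $\exists\mathsf{position}.\mathsf{Rear}$ for $\mathsf{Rear\_part}$. They also become equivalent if both variables are replaced by the conjunction of these two terms, which is clearly not intended. The negative constraint $\mathsf{E\_motor}\nsub^?\mathsf{Rear\_part}$ excludes the second unifier. Solving positive and negative constraints together is called \emph{disunification}.

Baader, Borgwardt, and Morawska~\cite{BBM16} showed that two restrictions of disunification in \EL{} are NP-complete. In \emph{dismatching}, one side of each negative constraint is free of variables, which is not the case in our example. In \emph{local disunification}, solutions must be assembled from atoms of the input. They asked whether the unrestricted problem is decidable and what its complexity is, and they also proposed to study solutions that are not ground. We know of no later publication that answers these questions.

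We prove that disunification in \EL{} is \NN-complete (Theorem~\ref{thm:main}), whether or not solutions are required to be ground. In particular, the reduction of dismatching to local disunification in~\cite{BBM16} cannot be extended to all problems.

For the upper bound, we view a solution as a forest in which certain subtrees must not map homomorphically to certain others. We show that a minimal such forest has at most doubly exponentially many leaves, and that its non-branching paths can be shortened to doubly exponential length. For the lower bound, we use dissubsumptions between variables to express colourings of the walks of exponential length in a succinctly given graph.

Section~\ref{sec:prelim} describes subsumption in terms of trees. Section~\ref{sec:disunif} defines disunification and translates it into a problem about forests, for which Section~\ref{sec:upper} proves the size bound. Sections~\ref{sec:windows} and~\ref{sec:encoding} contain the lower bound. Related work is discussed in Section~\ref{sec:related}, and open questions in Section~\ref{sec:concl}.

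\section{Subsumption and homomorphisms}\label{sec:prelim}

\emph{Concept terms} are generated by $C::=A\mid\top\mid C\sqcap C\mid\exists r.C$, where $A$ is a concept name and $r$ a role name. Concept names and terms $\exists r.C$ are \emph{atoms}. Every term is a conjunction of atoms, its \emph{top-level atoms}, with $\top$ as the empty conjunction. The nesting depth of existential restrictions in $C$ is denoted by $\rd(C)$. The subsumption $C\sqsubseteq D$ means that the extension of $C$ is contained in that of $D$ in every interpretation. We use it only through the following characterization.

\begin{lem}[\cite{BKM99,BaMo10}]\label{lem:sub}
We have $C\sqsubseteq D$ iff for each top-level atom $D'$ of $D$ there is a top-level atom $C'$ of $C$ such that either $C'$ and $D'$ are the same concept name, or $C'=\exists r.C''$, $D'=\exists r.D''$, and $C''\sqsubseteq D''$. This can be decided in polynomial time.\qed
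\end{lem}

Concept names are divided into \emph{variables} and \emph{constants}, and a term without variables is \emph{ground}. We identify ground atoms with finite node-labelled trees. A constant is a single node. The atom $\exists r.C$ has a root labelled $r$, whose children are the top-level atoms of $C$. We write $r(S)$ or $r(a_1,\dots,a_k)$ for the tree with root label $r$ and the given children. For a word $z$ of role names, $za$ is the tree $a$ with a path labelled $z$ put on top of it. Roots have depth $0$. A tree without branching is a \emph{path}, and is identified with its word of labels.

A \emph{homomorphism} maps root to root and children to children, and preserves labels. We write $a\le b$ if there is a homomorphism from $a$ to $b$. By Lemma~\ref{lem:sub}, this holds iff $b\sqsubseteq a$. On paths, $\le$ is the prefix order. We write $a<b$ if $a\le b$ and $b\not\le a$.

For a ground term $C$, let $\sem C$ be the set of ground atoms $a$ with $C\sqsubseteq a$. This set is downward closed under $\le$. It is finite up to equivalence, and we always count its elements in this way. Lemma~\ref{lem:sub} yields
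\[
C\sqsubseteq D\iff\sem D\subseteq\sem C,\qquad
\sem{C\sqcap D}=\sem C\cup\sem D,\qquad
\sem{\exists r.C}=\{r(S)\mid S\subseteq\sem C\}.
\]
Finally, we put $P(\exists r.C):=\sem C$, and $P(A):=\emptyset$ for constants $A$. Thus $a\le b$ iff $a$ and $b$ have the same root label and $P(a)\subseteq P(b)$.

\section{Disunification}\label{sec:disunif}

\begin{defi}[\cite{BBM16}]
A \emph{disunification problem} over a finite signature $\Sigma$ is a Boolean combination of constraints $C\sqsubseteq^?D$ between concept terms over $\Sigma$. Negated constraints are written $C\nsub^?D$. A \emph{solution} is a substitution $\sigma$ of ground terms over $\Sigma$ for the variables such that the combination is true when $C\sqsubseteq^?D$ is read as $\sigma(C)\sqsubseteq\sigma(D)$. The problem is \emph{basic} if it is a conjunction of constraints and negated constraints.
\end{defi}

\emph{Disunification} is the problem of deciding whether a solution exists. The signature counts towards the size of the input.

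\subsection{Flat problems}

An atom is \emph{flat} if it has the form $Y$ or $\exists r.Y$ for a concept name $Y$. We call a basic problem \emph{flat} if it consists of subsumptions $C_1\sqcap\dots\sqcap C_k\sqsubseteq^?D$ with flat atoms $C_i,D$, and of dissubsumptions $X\nsub^?Y$ between variables. Given a solvable problem, we can fix the truth values of its constraints and abbreviate subterms by new variables. This gives a solvable flat problem of polynomial size, all of whose solutions solve the original problem~\cite[Sections 3.1, 3.2 and~6]{BBM16}. It is therefore enough to bound the size of solutions of flat problems.

\subsection{Reduction to avoidance problems}

Let $Q$ be a finite set of \emph{types}, each of which has a role name or a constant as its \emph{label}. Let $\to$ be a relation on $Q$ such that $q\to q'$ holds only if $q$ is labelled by a role name. A \emph{typed forest} is a finite forest $F$ whose nodes carry types, where $q\to q'$ whenever a node of type $q$ has a child of type $q'$. The subtree at a node $v$, with the labels of its types, is a ground atom $F_v$.

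\begin{defi}
An \emph{avoidance problem} consists of $(Q,\to)$, a typed forest $R$, and a set $B_x\subseteq Q$ for each node $x$ of $R$. Its \emph{size} is $\max\{2,|Q|,|R|\}$. An \emph{extension} is a typed forest $F$ that contains $R$ and has the same roots. The nodes of $R$ are called \emph{marked}, and the \emph{owner} of an unmarked node is its nearest marked ancestor. A node is \emph{bad for $x$} if its type is in $B_x$. The extension is \emph{valid} if $F_x\not\le F_v$ for every marked $x$ and every $v$ that is bad for $x$.
\end{defi}

The substitution in the next proof combines a local substitution in the sense of~\cite{BaMo10} with ground atoms taken from the forest.

\begin{lem}\label{lem:avoid}
Let $\Gamma$ be a solvable flat problem of size $n$. There is an avoidance problem of size $2^{\poly(n)}$ that has a valid extension, and such that every valid extension $F$ yields a solution of $\Gamma$ of size at most $2^{\poly(n)}|F|^2$.
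\end{lem}

\begin{proof}
Let $\gamma$ be a solution. Let $\At$ be the set of atoms occurring as subterms in $\Gamma$, let $m=|\At|$, and let $\NV$ consist of the elements of $\At$ that are not variables. The type $\tau(a)$ of a ground atom $a$ is the pair of its root label and the set $\{D\in\At\mid a\in\sem{\gamma(D)}\}$. We write $D\in q$ if $D$ belongs to the second component of $q$. Let $Q$ be the set of these types. They have two properties:
\begin{enumerate}[label=(T\arabic*)]
\item A type containing $D\in\NV$ has the root label of $D$.
\item If $\gamma(C_1\sqcap\dots\sqcap C_k)\sqsubseteq\gamma(D)$, then a type containing $D$ contains some $C_i$.
\end{enumerate}
Put $q\to q'$ if $q$ has a role label and $Y\in q'$ for every $\exists r.Y\in q$. Every ground atom becomes a typed tree if each node is given the type of its subtree.

For each $X\nsub^?Y$ in $\Gamma$, take a tree in $\sem{\gamma(Y)}\setminus\sem{\gamma(X)}$, mark its root, and give the root the \emph{target} $X$. These trees form a forest $F^0$. We mark further nodes, maintaining that $F^0_x\notin\sem{\gamma(Z)}$ whenever $x$ has target $Z$. Suppose that $x$ has label $r$ and target $Z$, and that $\exists r.Z'\in\NV$ satisfies $Z\in\tau(\gamma(\exists r.Z'))$. Then $F^0_x\not\le\gamma(\exists r.Z')$, so $x$ has a child outside $\sem{\gamma(Z')}$. We mark one such child and give it the target $Z'$. A node may receive several targets. Since $\rd(\gamma(Z'))<\rd(\gamma(Z))$, at most $|\Gamma|(m+1)^m$ nodes are marked. They form $R$. Let $B_x$ be the set of types that contain a target of $x$. Then $F^0$ is a valid extension.

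Now let $F$ be any valid extension. A \emph{generator} is either a tree $F_v$, with the type of $v$, or a tree $\sigma(E)$ for $E\in\NV$, with the type $\tau(\gamma(E))$. Here $\sigma(X)$ is defined as the conjunction of all generators whose type contains $X$. This is a recursion on $\rd(\gamma(X))$ of depth at most $m$, which gives the size bound. We claim that, for all $D\in\At$,
\begin{equation}\label{eq:gen}
\sem{\sigma(D)}\text{ is the downward closure of the generators whose type contains }D.
\end{equation}
For variables this is the definition, and for constants it follows from (T1). Let $D=\exists r.Y$. Then $\sigma(D)$ is itself a generator whose type contains $D$. If $F_v$ is another one, then $v$ has label $r$ and the types of its children contain $Y$, so $F_v\le\sigma(D)$. If $\sigma(\exists r.Y')$ is one, then $\gamma(Y)\sqsubseteq\gamma(Y')$. By (T2) and the claim for concept names, $\sem{\sigma(Y')}\subseteq\sem{\sigma(Y)}$, and again $\sigma(\exists r.Y')\le\sigma(D)$.

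By \eqref{eq:gen} and (T2), $\sigma$ solves the subsumptions of $\Gamma$. Next we show by induction on $\rd(\gamma(Z))$ that $F_x\notin\sem{\sigma(Z)}$ if $x$ has target $Z$. Consider a generator whose type contains $Z$. If it is some $F_v$, then $F_x\not\le F_v$ by validity. If it is a constant $A\in\NV$, then $x$ is not labelled $A$, because $F^0_x\notin\sem{\gamma(Z)}$. If it is $\sigma(\exists r.Z')$ and $x$ has label $r$, then $x$ has a child with target $Z'$, and the induction hypothesis gives $F_x\not\le\sigma(\exists r.Z')$. Hence the root introduced for $X\nsub^?Y$ gives an atom in $\sem{\sigma(Y)}\setminus\sem{\sigma(X)}$.
\end{proof}

\begin{rem}\label{rem:open}
Lemma~\ref{lem:avoid} remains true if solutions may use arbitrary new symbols. This covers non-ground solutions, since variables in the range of a substitution behave like constants. Only the bound on $|Q|$ needs an argument.

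Consider each topmost unmarked node of $F^0$ whose label does not occur in $\Gamma$. Delete its descendants and replace its label by a new constant $c_x$, where $x$ is its owner. Keep the second component of its type, which contains only variables by (T1). If the subtree of a marked node $x'$ contains $c_x$, then it contains all occurrences of $c_x$. Looking at the least and the greatest depth of these occurrences, we see that this subtree maps to no node other than $x'$. The subtrees of all other marked nodes are unchanged and have no new homomorphisms. So the forest stays valid, and it now has only exponentially many labels. We let $Q$ consist of its types and the types $\tau(\gamma(E))$. Properties (T1) and (T2) still hold.
\end{rem}

\section{Solutions of doubly exponential size}\label{sec:upper}

Fix an avoidance problem of size $N$ that has a valid extension. We show that it has one with $2^{\poly(N)}$ nodes. Note that marked nodes have depth less than $N$.

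\subsection{Minimal extensions}

A \emph{morphism} $F'\to F$ between extensions is a map that fixes the marked nodes and preserves types and the child relation. It also preserves depths. Suppose that $F'\to F$ and that $v$ is bad for $x$ in $F'$. Then $F'_x\le F'_v$ implies $F'_x\le F_u$, where the image $u$ of $v$ is bad for $x$ in $F$. So, if $F$ is valid, a marked node whose subtree is the same in both forests cannot violate the validity of $F'$. If there are morphisms in both directions, then $F'$ is valid iff $F$ is.

Up to morphisms in both directions, there are only finitely many extensions of a given height. We choose a class of valid extensions that is minimal with respect to $\to$, and in this class an extension $F$ with the fewest nodes. Then:
\begin{itemize}
\item if $F'$ is valid and $F'\to F$, then $F\to F'$;
\item every morphism $F\to F$ is an automorphism, as its image belongs to the same class.
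\end{itemize}
We often write $v$ for $F_v$. If $a\le v$, we can pull types back along a homomorphism, and obtain a \emph{typed copy} of $a$ that may take the place of the subtree at $v$.

\begin{lem}\label{lem:crit}
To each unmarked node $c$ we can assign a node $\crit(c)$ such that:
\begin{enumerate}[label=(\roman*)]
\item $P(\crit(c))$ contains all siblings of $c$ and all atoms $e<c$, but does not contain $c$;
\item $\dep(\crit(c))\ge\dep(c)-N$;
\item at most $N$ nodes of any given depth have the same image under $\crit$.
\end{enumerate}
In particular, $c\not\le c'$ for every sibling $c'$ of $c$.
\end{lem}

\begin{proof}
Obtain $F'$ by replacing the subtree at $c$ by typed copies of all atoms $e<c$, one for each equivalence class. Then $F'\to F$. If $F'$ were valid, we would get an automorphism $F\to F'\to F$. The node that it sends to $c$ has a subtree isomorphic to $F_c$ and passes through the root of some copy $e$. This gives $c\le e<c$, which is impossible.

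Hence there are a marked ancestor $x$ of $c$, a node $v$ of $F$ that is bad for $x$, and a homomorphism $F'_x\to F_v$. Let $\crit(c)$ be the image of the parent of $c$. If $c$ belonged to $P(\crit(c))$, we would have $F_x\le F_v$. The rest of (i) and (ii) are immediate.

For (iii), suppose that $c_1\ne c_2$ have the same depth, the same $x$, and the same image under $\crit$. Then they have the same $v$, and their two homomorphisms agree on the lowest common ancestor $b$ of $c_1$ and $c_2$. Use the homomorphism for $c_2$ on the subtree of the child of $b$ that contains $c_1$, and the one for $c_1$ elsewhere. This shows $F_x\le F_v$, a contradiction.
\end{proof}

\subsection{Bounding the number of leaves}

Call an atom or a node $u$ \emph{thick} if some $a\in P(u)$ is incomparable with two inequivalent atoms $b,b'\in P(u)$. We always name these so that $b'\not\le b$. If $u$ is thick, then so is every $u'\ge u$, and so is the parent of $u$. Put $D:=(N+1)(N+2)$.

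\begin{lem}\label{lem:hall}
Every thick node of $F$ has depth less than $D$.
\end{lem}

\begin{proof}
Suppose that $u$ is thick, with witnesses $a,b,b'$, and has depth at least $D$. Let $u^*$ be its ancestor at distance $2N+2$, so that $\dep(u^*)\ge N(N+1)$. Let $\rho z$ be the word on the path from $u^*$ to $u$, where $\rho$ is the label of $u^*$ and $|z|=2N+2$.

We first construct $N+1$ trees that are easy to tell apart. For $1\le j\le 2N+2$, write $z=z'rz''$ with $|z'r|=j$, and put
\[
f_j:=z'\,r(z''a,\,z''b'),\qquad g_j:=z'\,r(z''a,\,z''b).
\]
We have $f_i\not\le g_j$ for all $i,j$, since $b'\not\le a$ and $b'\not\le b$. For $j>i$, neither $f_j$ nor $g_j$ maps into $f_i$ or $g_i$. Indeed, both arms would have to be mapped into one arm, but $a$ is incomparable with $b$ and with $b'$. It follows that the trees
\[
h_i:=\rho(f_i,\,g_{2N+3-i})\le u^*\qquad(1\le i\le N+1)
\]
are pairwise incomparable. The same words label their paths from the root. So they have the same height, and the same least depth $\delta$ at which two different labels occur. This depth exists because $a$ and $b$ are incomparable. We obtain:
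\begin{quote}
$(*)$ If $h_i\le v$ for a node $v$ of a tree $z_0h_j$, then $v$ is the root of $h_j$ and $i=j$.
\end{quote}
For a node strictly inside $h_j$ has too small a height, and the subtree of a node on $z_0$ has only one label at depth $\delta$.

For $t\ge N$, let $O_i(t)$ be the set of owners of nodes $v$ with $\dep(v)\ge t$ and $h_i\le v$. The sets $O_i(N)\supseteq O_i(2N)\supseteq\dots\supseteq O_i((N+1)N)$ are non-empty and have at most $N$ elements. Hence there is $t_i\ge2N$ with $O_i(t_i-N)=O_i(t_i)=:O_i$. Choose an inclusion-minimal $I\subseteq\{1,\dots,N+1\}$ such that $O:=\bigcup_{i\in I}O_i$ has fewer than $|I|$ elements, and fix $i_0\in I$. By Hall's marriage theorem, there are distinct $x_i\in O_i$ for $i\in I\setminus\{i_0\}$. By counting, they exhaust $O$.

For each such $i$, choose a node $v_i$ owned by $x_i$ with $\dep(v_i)\ge t_i$ and $h_i\le v_i$. Delete all nodes owned by $x_i$, except for the path leading to $v_i$, and put a typed copy of $h_i$ in the place of $v_i$. The resulting extension $F'$ has a morphism to $F$ that preserves owners.

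Suppose that $i\in I$, and that a node $v$ of $F'$ has depth at least $t_i-N$ and satisfies $h_i\le F'_v$. Its image in $F$ shows that its owner lies in $O_i\subseteq O$. By $(*)$, $i\ne i_0$ and $v$ is the root of the new copy of $h_i$.

We deduce that $F'$ is valid. If the subtree of a marked node $x$ contains no $x_i$, it is unchanged. Otherwise it contains the new copy of some $h_i$. A homomorphism $F'_x\to F'_v$ sends the root of this copy to a node of depth at least $t_i-N$, and hence to itself. Thus $v=x$, and $x$ is not bad for itself since $F$ is valid.

By minimality, $F\to F'$. But $h_{i_0}$ maps to a node of depth at least $t_{i_0}$ in $F$, and to no such node in $F'$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:thick}
The number $N_1$ of nodes that are thick or marked is at most $N(ND+1)^D$.
\end{lem}

\begin{proof}
Let $c_0$ be thick, with witnesses $a,b,b'$. Put $c_{j+1}:=\crit(c_j)$ as long as $c_j$ is unmarked, and let $\rho_j$ be the label of $c_j$. If two atoms $\le c_j$ are incomparable, then both are $<c_j$, and so both lie in $P(c_{j+1})$. In particular, incomparable $e,e'\in P(c_j)$ give incomparable $\rho_je,\rho_je'\in P(c_{j+1})$. Thus all $c_j$ are thick.

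The set $P(c_1)$ contains $\rho_0a,\rho_0b,\rho_0b'$, and it also contains $\rho_0(a,b)<c_0$. The atoms
\[
e:=\rho_1(\rho_0a,\rho_0b,\rho_0b')\qquad\text{and}\qquad\rho_1(\rho_0(a,b))
\]
are $\le c_1$ and incomparable, so both lie in $P(c_2)$. For $j\ge2$, it follows that $P(c_j)$ contains a tree $ze$ with $|z|=j-2$. Since $e$ is thick, $F$ has a thick node of depth at least $j-1$. By Lemma~\ref{lem:hall}, the sequence therefore reaches a marked node in at most $D$ steps. By the same lemma and Lemma~\ref{lem:crit}(iii), every node is the image of at most $ND$ thick nodes. Hence $N_1\le N\sum_{j\le D}(ND)^j$.
\end{proof}

\begin{lem}\label{lem:thin}
The subtree of an unmarked node that is not thick has at most two leaves.
\end{lem}

\begin{proof}
No node of this subtree is thick, and siblings in it are incomparable by Lemma~\ref{lem:crit}. So each node has at most two children. Let $c,c'$ be siblings. Any $e<c$ is comparable with $c'$, since otherwise the parent would be thick. As $c'\le e$ is impossible, we have $e\le c'$. Likewise, $e<c'$ implies $e\le c$.

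Call incomparable unmarked nodes with these two properties \emph{twins}. We show by induction on the height that the subtrees of twins are paths. If $c$ has a child, then the single node with the label of $c$ is $<c$. So $c'$ has the same label, and it has a child too, since $c'\not\le c$. Deleting a child of $c$ gives an atom $<c$, which is therefore $\le c'$. If $c$ had two children, this would imply $c\le c'$. Hence $c=\rho a$, and symmetrically $c'=\rho a'$. The children $a$ and $a'$ are again twins.
\end{proof}

\begin{lem}\label{lem:leaves}
The number $L$ of leaves of $F$ is at most $2^{\poly(N)}$. Every node that is marked or has several children has depth less than $LN$.
\end{lem}

\begin{proof}
Let $p$ be thick or marked. If $p$ has at least four unmarked children, then $\crit(c)$ is thick for each of them, by Lemma~\ref{lem:crit}(i). These children have depth at most $D$. So the thick and marked nodes together have at most $(ND+3)N_1$ unmarked children. Every unmarked leaf lies in the subtree of such a child that is not thick. Lemma~\ref{lem:thin} gives $L\le N+2(ND+3)N_1$.

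Now let $c$ be unmarked, with label $\rho$ and at least two children, and put $y=\crit(c)$. Deleting either of two children of $c$ gives an element of $P(y)$. A single child of $y$ that is $\ge$ both of these would be $\ge c$. Hence $y$ also has several children. Moreover, $P(y)$ contains $\rho(\emptyset)$ and $\rho e$ for all $e\in P(c)$, so $|P(y)|>|P(c)|$. Iterating $\crit$ thus leads through distinct branching nodes until a marked node is reached. There are fewer than $L$ branching nodes, so Lemma~\ref{lem:crit}(ii) gives $\dep(c)<N+(L-1)N$.
\end{proof}

\subsection{Bounding the height}

Put $d:=LN$. From depth $d$ on, $F$ consists of disjoint paths, which we now shorten. Minimality of $F$ is no longer needed.

The \emph{branches} $1,\dots,L$ are the sequences of types from a root to a leaf. Let $w_i$ be the word of labels of branch $i$, with positions numbered by depth, and let $w_i[a{:}]$ be its suffix from position $a$ on. A marked node $x$ is \emph{linear} if $F_x$ is equivalent to a path. In this case we fix a branch $i$ through $x$ such that this path is $w_i[\dep(x){:}]$, and call it the \emph{distinguished} branch of $x$.

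We will construct new branches, with words $w'_i$. Each is either unchanged or begins with the same $2d+1$ types as before. They will satisfy:
\begin{enumerate}[label=(\Alph*)]
\item For $a,b\le2d$, if $w'_i[a{:}]$ is a non-empty prefix of $w'_j[b{:}]$, then $w_i[a{:}]$ is a prefix of $w_j[b{:}]$.
\item If $i$ is the distinguished branch of $x$, then $w'_i[\dep(x){:}]$ does not occur in any new branch starting at a position that is bad for $x$.
\end{enumerate}

\begin{lem}\label{lem:AB}
New branches satisfying \textup{(A)} and \textup{(B)} form a valid extension $F'$.
\end{lem}

\begin{proof}
Linear nodes are covered by (B). Let $x$ be marked and not linear. Two branches through $x$ have suffixes from $x$ that are incomparable, and by (A) this remains so in $F'$. A homomorphism $F'_x\to F'_v$ therefore requires $\dep(v)<d$. It maps the nodes of depth at most $d$ to nodes of depth less than $2d$, and all these nodes belong to $F$. The path starting at a node of depth $d$ is mapped into a single branch. By (A), the corresponding old path can be mapped into the corresponding old branch, starting at the same node. So $F_x\le F_v$, and $v$ is not bad for $x$.
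\end{proof}

\begin{lem}\label{lem:short}
There are new branches of length $2^{\poly(N)}$ that satisfy \textup{(A)} and \textup{(B)}.
\end{lem}

\begin{proof}
\emph{Choice of scale.} There are at most $N$ distinguished branches. So we can choose $\lambda=2d(8LN^3)^j$, with $0\le j\le N$, such that none of them has its length in $(\lambda,8LN^3\lambda]$. Put
\[
M:=N(N\lambda+1),\qquad W:=2NM.
\]
Then $2d\le\lambda\le M\le W/4$ and $2LW\le8LN^3\lambda$. Next choose $\Theta=LW+2Mj$, with $0\le j\le L$, such that no branch has its length in $(\Theta,\Theta+2M]$. Note that $\Theta\le2LW$.

Branches of length at most $\Theta$ are \emph{short}, and are left unchanged. The others are \emph{long}. A short distinguished branch has length at most $\lambda$. The words $w_i[\dep(x){:}]$ of linear nodes $x$ with a short distinguished branch $i$ are called \emph{small patterns}.

\emph{Loops and breaks.} The \emph{state} of a position in a branch consists of its type and of the longest word starting there that is a suffix of a small pattern. There are at most $M$ states. The second component shows which small patterns start at the position. As in the Aho--Corasick automaton~\cite{AC75}, it is determined by the label and by the second component at the next position.

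A \emph{loop} is a segment $[s,s')$ such that $s$ and $s'$ have the same state. If we delete or repeat a loop, the result respects $\to$ and all positions keep their states. Truncation creates no new occurrences. We use only these operations, so (B) holds for small patterns.

Each long branch $i$ has a loop $[s_i,s_i+p_i)$ with $\Theta+M\le s_i<s_i+p_i\le\Theta+2M$. We call it the \emph{first loop}. The \emph{break} $\beta_i$ is the least position $\beta\ge s_i+p_i$ with $w_i[\beta]\ne w_i[\beta-p_i]$, if there is one. The \emph{stretch} is the segment $[s_i,\beta_i)$, or the whole branch from $s_i$ on if there is no break. A loop in the stretch is \emph{regular} if $p_i$ divides its length. We need two facts.
\begin{enumerate}[label=(F\arabic*)]
\item Any segment $[t,t+W)$ of a stretch contains a regular loop. Indeed, two of the positions $t,t+p_i,\dots,t+Np_i$ have the same type, and the same $\lambda$ letters start at both.
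\item If a word $w$ of length $n\ge2M$ has periods $p,q\le M$, then $w[n-p]=w[n-p-q]=w[n-q]$. So both periods prescribe the same continuation. In particular, if a stretch has length at least $2M$, then the $2M+1$ letters ending at its break do not occur inside any stretch.
\end{enumerate}
We treat three classes of long branches. The first $\Theta+M$ positions always remain unchanged, and $\beta'_i$ denotes the new position of the break.

\emph{Class 1: branches with a break that are not distinguished.} By repeating the first loop or deleting regular loops using (F1), move the break into $[t_i,t_i+W]$, where $t_i=\Theta+2W(i+1)$. Then truncate the branch just after the break. The new length is at most $\Theta_1:=\Theta+2W(L+2)$.

\emph{Class 2: distinguished branches with a break.} Write these at most $N$ branches as the rows of a table, with all breaks in one column. \emph{Protect} the following columns:
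\begin{itemize}
\item the column of the breaks;
\item for each row, the columns of its first $\Theta+2M+1$ positions and of its last position;
\item for each pair of rows, the nearest column on either side of the breaks in which the two rows have different letters, if there is one.
\end{itemize}
These are at most $K:=N(\Theta+2M+2)+2N^2+1$ columns. Any $M^{2N}+1$ consecutive unprotected columns include two that have the same states in all rows and whose distance is divisible by all the $p_i$. We delete the segment between them, and repeat this as long as possible. At most $K_1:=K(M^{2N}+1)$ columns remain.

Each row now has a regular loop of length at most $W$ that starts at most $W$ positions before the break. This is given by (F1), unless the stretch is shorter than $W$, in which case we take the first loop. Let $\Omega$ be the least number $\ge\Theta_1+K_1$ that is divisible by the lengths of all these loops. Repeat the loops so that each row gains $\Omega$ positions. As far as letters are concerned, this inserts $\Omega$ columns just before the breaks. Columns that were more than $W$ to the left of the breaks also keep their types.

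\emph{Class 3: branches without a break.} Let $\ell_1<\ell_2<\cdots$ be the lengths that occur in this class. Let $\ell'_1$ exceed $\Theta_1$ and all new lengths in Class~2 by $2d+1$, and put
\[
\ell'_{k+1}:=\ell'_k+\min\{\ell_{k+1}-\ell_k,\,2d+1\}.
\]
In a branch of length $\ell_k$, repeat the first loop sufficiently often, and truncate to length $\ell'_k$.

All the numbers above are $2^{\poly(N)}$, since $L$ is.

\emph{Verification.} Suppose that $w'_i[a{:}]$ occurs in $w'_j$ at position $b$. Assume that $a\le2d$, and that $b\le2d$ or $i$ is long and distinguished. We show that $w_i[a{:}]$ occurs in $w_j$ at a position of the same type, and that this position is $b$ if $b\le2d$. This proves (A) and the remaining part of (B).

If $i$ is short, the occurrence lies within the first $\Theta+2d$ positions, which are unchanged. So let $i$ be long. Then $j$ is long too, by comparing lengths.

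Let $i$ be in Class~1, so that $b\le2d$. The break of $i$ is matched with the position $\beta=\beta'_i-a+b$ of $j$, and $\Theta+4M\le\beta\le\Theta_1$. By (F2), $\beta$ is not in the stretch of $j$. Hence $j$ is in Class~1 and $\beta=\beta'_j$. Different breaks in this class are at least $W>2d$ apart. So $i=j$ and $a=b$, and the claim is trivial.

Let $i$ be in Class~2. Its break is matched with a position $\beta\ge\Theta+\Omega$ of $j$. Branches of Class~1 are too short for this. By (F2), $j$ is not in Class~3, and $\beta\ge\beta'_j$. If $\beta>\beta'_j$, then $\beta-\beta'_j<K_1$. The $2M+1$ letters ending at the break of $j$ then occur inside the stretch of $i$, which contradicts (F2). Thus the occurrence respects the columns of the table. The ends of the rows and their nearest disagreements were protected. So the old rows also agreed from the column of position $a$ of row $i$ to the end of that row. Before the insertion, this column was more than $W$ to the left of the breaks, so the type of row $j$ in it is unchanged. If $b\le2d$, then $b$ lies in the protected beginning of row $j$, and the position is unchanged as well.

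Let $i$ be in Class~3. Then so is $j$, by comparing lengths. We have $b-a\le|w'_j|-|w'_i|$. This gives $b<L(2d+1)\le\Theta$, so position $b$ has its old type. The occurrence matches at least $2M$ positions of the two stretches. By (F2), the infinite periodic continuations of $w_i[a{:}]$ and $w_j[b{:}]$ are equal. Finally, $|w_j|-|w_i|\ge|w'_j|-|w'_i|$. Indeed, non-negative differences have not grown, and a new difference in $[-2d,0)$ equals the old one. Hence $w_i[a{:}]$ is a prefix of $w_j[b{:}]$.
\end{proof}

Lemmas~\ref{lem:leaves}--\ref{lem:short} give a valid extension with $2^{\poly(N)}$ nodes. We combine this with Lemma~\ref{lem:avoid}, and note that a guessed substitution can be checked in time polynomial in its size and that of the problem.

\begin{thm}\label{thm:upper}
Every solvable disunification problem of size $n$ has a solution of size $2^{2^{\poly(n)}}$. Hence disunification in \EL{} is in \NN.\qed
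\end{thm}

\section{Reducing tiling to window colouring}\label{sec:windows}

The lower bound starts from the following consequence of~\cite[Theorem~6.1.2]{BGG97}. There is a fixed finite set of tiles, with horizontal and vertical compatibility relations, for which this problem is \NN-hard: given tiles $t_0,\dots,t_{n-1}$, where $n\ge2$, and putting $E=2^n$, can the $2^E\times2^E$ torus be tiled so that cell $(i,0)$ carries $t_i$ for all $i<n$?

In this section we turn an instance into a colouring problem. ``Polynomial'' means polynomial in $n$.

\subsection{Clauses}

Cells are words of length $E$ over $\Delta=\{0,1\}^2$, with the least significant bits first. A \emph{kind} is a pair of a tile and a number in $\{1,2\}$. We use a propositional variable $p_\kappa(\alpha)$ for each kind $\kappa$ and cell $\alpha$. A tiling exists iff the following set $\Phi$ of clauses is satisfiable:
\begin{itemize}
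\item $\bigvee_tp_{t,1}(\alpha)$, and the two clauses for each equivalence $p_{t,1}(\alpha)\leftrightarrow p_{t,2}(\alpha)$;
\item $\neg p_{t,1}(\alpha)\lor\neg p_{t',2}(\alpha')$, if $\alpha'$ is the right or upper neighbour of $\alpha$ and $t,t'$ are incompatible in that direction;
\item $p_{t_i,1}(\alpha)$, where $\alpha$ is the cell $(i,0)$ and $i<n$.
\end{itemize}
Call a pair $(\kappa,\varepsilon)$ with $\varepsilon\in\{0,1\}$ a \emph{literal}. The set $\Phi$ is described by polynomially many \emph{schemes}. A scheme is a set $C$ of literals with distinct kinds, together with a finite automaton of polynomial size whose letters have one component in $\Delta$ for each kind. An accepted word of length $E$, with tracks $\alpha_\kappa$, stands for the clause $\bigvee_{(\kappa,\varepsilon)\in C}(p_\kappa(\alpha_\kappa)=\varepsilon)$. The automata only have to test equality, increment modulo $2^E$, and recognize the cells $(i,0)$. We take their state sets to be disjoint.

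\subsection{Windows}

Put $T:=2E+3$. We consider graphs with layers $G_3,\dots,G_{2T}$ in which every edge leads from a layer to the preceding one. The end of an edge is a \emph{successor} of its start.

For $2\le k\le T$, a \emph{$k$-window} is a walk $(v_{2k},\dots,v_{k+1})$ with $v_i\in G_i$. Its \emph{front} is $v_{2k}$ and its \emph{back} is $v_{k+1}$. If $k\ge3$, its \emph{sources} are the $(k-1)$-windows $(v_{2k-2},\dots,v_{k+1},v_k)$. So a source is obtained by dropping two vertices at the front and adding one at the back.

The \emph{main graph} is defined as follows.
\begin{itemize}
\item Layer $E+2+i$, for $1\le i\le E$, contains all pairs $(\kappa,\delta)$ of a kind and a letter $\delta\in\Delta$. Layer $E+2$ contains these pairs for one fixed $\delta$. Vertices in consecutive layers are joined if they have the same kind.
\item Layer $2E+3$ contains the literals. Each is joined to the vertices of its kind in layer $2E+2$.
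\item Layers $2E+4,\dots,4E+6$ contain transitions of the automata. Layer $2E+2+2i$, for $1\le i\le E$, holds the $i$-th transition of a run, and each other layer repeats the transition in the preceding layer. For $i=1$ we include only transitions from initial states, and for $i=E$ only transitions into accepting states. The edges are chosen so that the walks through all these layers are exactly the accepting runs of length $E$.
\item A transition in layer $2E+4$ is joined to the literals of its scheme.
\end{itemize}
Windows of this graph are called \emph{main windows}. They exist only for $k\ge E+1$. The main $(E+1)$-windows correspond to the variables $p_\kappa(\alpha)$, and the main $T$-windows are the accepting runs. For $1\le i\le E$, a main $(E+1+i)$-window has the $i$-th transition at its front and the $i$-th letter of a cell at its back.

A pair $(x,y)$ of main vertices $x\in G_{2k}$, $y\in G_{k+1}$ is \emph{live}, unless $E+1<k\le2E+1$, $y=(\kappa,\delta)$, and the $\kappa$-component of the letter read by $x$ is different from $\delta$. A main window is live if the pair of its front and back is live.

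The \emph{values} are $0$, $1$, and the literals. The \emph{admissible} values for a back $y$ are:
\begin{itemize}
\item $0$ and $1$, if $y=(\kappa,\delta)$;
\item $(\kappa,\varepsilon)$ and $1-\varepsilon$, if $y$ is the literal $(\kappa,\varepsilon)$;
\item the literals of its scheme, if $y$ lies in layer $2E+4$.
\end{itemize}
For vertices $y$ in higher layers, no value is admissible and no pair $(x,y)$ is live. A \emph{proper valuation} gives each live window a value that is admissible for its back and differs from the values of its live sources.

\begin{lem}\label{lem:val}
The set $\Phi$ is satisfiable iff there is a proper valuation.
\end{lem}

\begin{proof}
For $E+1<k\le2E+2$, a live $k$-window has exactly one live source. The kind of the new back is inherited, and its letter is determined by liveness, or is the fixed letter. Consider a main $T$-window, with tracks $\alpha_\kappa$. It has one main source for each literal $\ell=(\kappa,\varepsilon)$ of its scheme. Following live sources from there, we arrive at the window of the variable $p_\kappa(\alpha_\kappa)$.

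Given a proper valuation, read off truth values from the $(E+1)$-windows. Let a $T$-window have the value $\ell=(\kappa,\varepsilon)$. Its source with back $\ell$ must have the value $1-\varepsilon$, so the next window in the chain has the value $\varepsilon$. From there the values alternate $E$ times. Since $E$ is even, $p_\kappa(\alpha_\kappa)=\varepsilon$, and the clause is satisfied.

Conversely, start from a satisfying assignment, and let the values alternate along live sources up to $k=2E+1$. A window with back $\ell=(\kappa,\varepsilon)$ gets the value $1-\varepsilon$ if its live source has the value $\varepsilon$, and gets $\ell$ otherwise. A $T$-window gets a literal that is true in its clause.
\end{proof}

\subsection{Colours}

Disunification will let us restrict a window according to its front, and compare it with all of its sources. We therefore have to express liveness and admissibility in these terms. We add vertices, called \emph{wires}, that force the colours of certain sources. We also provide a spare colour for each window that is not live.

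Choose the least $h$ with $2^h>2T+1$. We use polynomially many \emph{tokens}: one for each value, one for each vertex that occurs in some layer of the main graph, and one for each pair of a bit position $j\le h$ and a bit. Represent the tokens by distinct paths over the role names $r_0,r_1$, all of the same length, which is at least~$2$. The paths for the values $0$ and $1$ begin with different letters.

Let $\cM$ be the set of non-empty prefixes of these paths. A \emph{colour} is a prefix-closed subset of $\cM$. For a colour $c$ and $a\in\cM$, let $c\ominus a$ be the colour obtained by removing all words with prefix $a$. We write $[v]$ for the prefix closure of the token of a value $v$.

For $k<2^h$ and a main vertex $x$, let $\pi(k,x)$ be the prefix closure of the token of $x$ and the $h$ tokens that give the bits of $k$. A \emph{dyadic interval} $I$ is a set of $h$-bit numbers obtained by fixing some leading bits. Let $e(I)$ be the union of all $\pi(k,x)$ with $k\in I$. Then $\pi(k,x)\subseteq e(I)$ iff $k\in I$. For $2\le k\le2T$, put
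\begin{align*}
\cE_k&:=\{e(I)\mid I\text{ is a maximal dyadic interval in }\{k+1,\dots,2^h-1\}\},\\
\cB_k&:=\cE_k\cup\{[v]\mid v\text{ is a value}\},\\
\cB^+_k&:=\cB_k\cup\{\pi(k,x)\mid x\text{ is a main vertex}\}.
\end{align*}
These sets have polynomial size. Let $\cL_k$ be the set of colours that are contained in a member of $\cB_k$. Then $\cB^+_k\subseteq\cL_{k-1}$.

We now extend the main graph to a graph $G$. The \emph{wires} in layer $k$, for $3\le k\le2T$, are the non-empty colours of the form $e$ or $e\ominus a$, with $e\in\cB^+_k$ and $a\in\cM$. They all belong to $\cL_{k-1}$. A wire $g$ in layer $k+1$ is joined to a wire $g'$ in layer $k$ iff $g\not\subseteq g'$. A main vertex $y$ in layer $k+1$ is joined to the following wires in layer $k$:
\begin{itemize}
\item all members of $\cE_k$;
\item $[v]\ominus v$ for all values $v$, and $[v]$ for all values $v$ that are not admissible for $y$;
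\item $\pi(k,x)$ for all $x$ such that $(x,y)$ is live.
\end{itemize}
No edge leads from a wire to a main vertex, so a window with a main back is a main window. Every vertex outside layer $3$ has a successor; for a wire, one of $[0]$ and $[1]$ will do. Given $k$ in binary, layer $k$ and its edges can be listed in polynomial time.

The \emph{list} $\cL_k(x)$ of a front $x\in G_{2k}$ is $\cL_k$ if $x$ is a wire. If $x$ is a main vertex, it also contains the colours included in $\pi(k,x)$.

\begin{defi}
A \emph{good colouring} assigns to each $k$-window of $G$ a colour from the list $\cL_k(x)$ of its front $x$, such that the colour of a window is not contained in the colour of any of its sources, and the colour of each $2$-window is the wire at its back.
\end{defi}

\begin{lem}\label{lem:col}
There is a good colouring iff there is a proper valuation.
\end{lem}

\begin{proof}
Given a proper valuation, colour a window whose back is a wire $g$ by $g$. Colour a live window with value $v$ by $[v]$, and any other main $k$-window with front $x$ by $\pi(k,x)$. These colours belong to the lists. For windows ending in a wire, the condition on sources is the definition of the edges. If a live window has the value $v$, then the token of $v$ occurs in no colour of a source. Finally, consider a main $k$-window with front $x$ that is not live. Each colour of a source is in $\cE_k$, or is contained in some $[v]$, or is $\pi(k,x')$ with $x'\ne x$, or is $\pi(k-1,x')$. None of these contains $\pi(k,x)$.

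Conversely, take a good colouring. We show by induction on $k$ that a $k$-window whose back is a wire $g$ has a colour $c\supseteq g$. This is given for $k=2$. For $k\ge3$, the colour $c$ is non-empty because the window has a source, and $c\subseteq e$ for some $e\in\cB^+_k$. Suppose that $a\in g\setminus c$. Then $c\subseteq g':=e\ominus a$, and $g'$ is a wire in layer $k$ with $g\not\subseteq g'$. By induction, the source with back $g'$ has a colour containing $c$, which is a contradiction.

It follows that the colour of a live $k$-window with front $x$ and back $y$ is not contained in any wire that is a successor of $y$. On the other hand, it is contained in $\pi(k,x)$ or in a member of $\cB_k$. Hence it is $[v]$ for a value $v$ that is admissible for $y$. These values form a proper valuation.
\end{proof}

\section{Encoding window colouring into disunification}\label{sec:encoding}

We use only the role names $r_0,r_1$ and no constants. Put $\Diamond C:=\exists r_0.C\sqcap\exists r_1.C$. Nested uses of $\Diamond$ are abbreviated by new variables and equations, which keeps the size polynomial. When a substitution $\sigma$ is understood, we write $\sem C$ for $\sem{\sigma(C)}$. Recall that $C\sqsubseteq^?X$ is an \emph{upper} bound on $\sem X$.

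\subsection{Two auxiliary constructions}

The first construction expresses exponentially many existential requirements at once.

\begin{lem}\label{lem:forall}
Let $X_1,\dots,X_p$ be variables and $B$ a concept term. Suppose that a Boolean circuit, on each input, either rejects or outputs a non-empty set $J\subseteq\{1,\dots,p\}$. We can compute in polynomial time a basic problem with new auxiliary variables such that a substitution for the old variables extends to a solution iff
\[
\textstyle\bigcap_{j\in J}\sem{X_j}\not\subseteq\sem B\qquad\text{for every output }J.
\]
\end{lem}

\begin{proof}
Introducing a bit for each gate, we obtain a CNF formula $\varphi(b_1,\dots,b_m)$, with $m\ge p$, such that the outputs are exactly the sets $\{j\le p\mid b_j=1\}$ for the models of $\varphi$. Put $X_i^1:=X_i$ for $i\le p$. Let all other $X_i^\varepsilon$, with $i\le m$ and $\varepsilon\in\{0,1\}$, be one new variable $X_*$.

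For the clauses $C$ of $\varphi$, choose distinct paths $d_C$ of equal length that begin with $r_1$. Let $B'$ be the conjunction of $\exists r_0.B$ and all non-empty proper prefixes of these paths. Let $Y_i^\varepsilon$ be the conjunction of $\exists r_0.X_i^\varepsilon$ and all $d_C$ such that $b_i=\varepsilon$ does not make a literal of $C$ true. Define
\[
V_i^\varepsilon:=\exists r_\varepsilon.\Diamond^{m-i}Y_i^\varepsilon,\qquad
H_m:=\Diamond B',\qquad
H_{i-1}:=\Diamond(H_i\sqcap V_i^0)\sqcap\Diamond(H_i\sqcap V_i^1).
\]
With a new variable $S$, the constraints are
\[
\Diamond^{i-1}(V_i^0\sqcap V_i^1)\sqsubseteq^?S\quad(1\le i\le m),\qquad H_0\nsub^?\exists r_0.S.
\]
A tree with root label $r_0$ or $r_1$ lies outside $\sem{H_{i-1}}$ iff, for both values of $\varepsilon$, it has a child outside $\sem{H_i}\cup\sem{V_i^{1-\varepsilon}}$.

Let $\sigma$ be a solution and $b$ a model of $\varphi$. In the tree $\sigma(\exists r_0.S)$, every node of depth $i\in\{1,\dots,m\}$ lies in $\sem{V_i^0}\cup\sem{V_i^1}$. So there is a path from the root whose node of depth $i$ lies in $\sem{V_i^{b_i}}\setminus\sem{H_i}$, for all these $i$. Its last node has a child $e\notin\sem{B'}$, and $e\in\sem{Y_i^{b_i}}$ for all $i$. If $e$ had the label $r_1$, it would be equivalent to $d_C$ for a clause $C$ that $b$ falsifies. Hence $e$ has the label $r_0$, and some child of $e$ lies in $\bigcap_i\sem{X_i^{b_i}}\setminus\sem B$.

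Conversely, choose a suitable atom $a_b$ for each model $b$, and substitute the conjunction of these atoms for $X_*$. Choose $\sigma(S)$ so that $\sigma(\exists r_0.S)$ is the following tree. It begins with a complete binary tree of height $m$, in which the branch $b$ is labelled $r_0r_{b_1}\cdots r_{b_m}$. At the end of this branch we attach $r_0a_b$ if $b$ is a model, and otherwise $d_C$ for a clause $C$ that $b$ falsifies. The subsumptions hold. By downward induction on $i\le m$, no node of depth $i$ lies in $\sem{H_i}$.
\end{proof}

The second construction confines trees to a prescribed path of exponential length.

\begin{lem}\label{lem:counter}
There is a word $\rho_T\cdots\rho_1$ over $\{r_0,r_1\}$ in which $r_1r_1$ occurs at the end and nowhere else, and which has the following property. Write $\full(k,c):=\rho_k\cdots\rho_2\,\rho_1(c)$ for colours $c$ and $1\le k\le T$. We can compute in polynomial time a set of subsumptions and, from $k$ and $c$, a non-empty set $\cC(k,c)$ of variables such that:
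\begin{enumerate}[label=(\alph*)]
\item in every solution, each atom in $\bigcap_{X\in\cC(k,c)}\sem X$ is $\le\full(k,c)$;
\item in one solution, $\full(k,c)$ belongs to this intersection for all $k$ and $c$.
\end{enumerate}
\end{lem}

\begin{proof}
For $1\le j\le h$, let $z_j:=r_0^jr_1r_0^{h+1-j}$. We define deterministic partial automata $\cA_1,\dots,\cA_h$, each with main states $0,1$ and an end state. In $\cA_i$,
\begin{itemize}
\item $z_j$ leads from each main state to itself if $j<i$;
\item $z_i$ leads from $1$ to $0$, and $z_j$ leads from $0$ to $1$ if $j>i$;
\item $r_1r_1$ leads from each main state to the end state.
\end{itemize}
As an exception, $\cA_h$ cannot read $r_1r_1$ in state $1$ and can read nothing else in state $0$. The intermediate states are the proper prefixes of the words that can be read from a main state.

Start all automata in state $1$, and regard their main states as the bits of a number, with $\cA_h$ most significant. While the top bit is $1$, the only letters that all automata can read spell $z_j$, where $j$ is the position of the lowest bit $1$. Reading $z_j$ decrements the number. Once the top bit is $0$, they can only read $r_1r_1$. So there is a unique maximal word that all automata can read, and it is longer than $T$. Let $\rho_T\cdots\rho_1$ be its suffix of length $T$. The state $s_i(k)$ of $\cA_i$ before reading $\rho_k$ is computable in polynomial time.

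For each colour $\mu$ of the form $\cM$ or $\cM\ominus a$, and each state $s$ of each automaton, take a variable $C_s^\mu$. If $s$ is an end state, require that the conjunction of the paths in $\mu$ is subsumed by $C_s^\mu$. Otherwise, require this for the conjunction of the terms $\exists\rho.C^\mu_{s'}$ over all transitions $(s,\rho,s')$. Let $\cC(k,c)$ consist of all $C^\mu_{s_i(k)}$ with $\mu\supseteq c$.

Since $c$ is the intersection of these colours $\mu$, (a) follows by induction on $k$. For (b), substitute for $C_s^\mu$ the conjunction of the trees $\full(k,\mu)$ with $s=s_i(k)$, or the conjunction of $\mu$ if $s$ is an end state.
\end{proof}

The position of the first factor $r_1r_1$ shows that
\begin{equation}\label{eq:levels}
\rho_k\cdots\rho_1\not\le\full(k',\cM)\qquad\text{for distinct }k,k'\ge2.
\end{equation}

\subsection{The encoding}

We number the vertices in each layer of $G$, using the same polynomial set of numbers for all layers. For all numbers $x,z$, we take variables $U_x$ and $Z_{x,z}$. For $y\in G_4$, let $u_{2,y}$ be the tree with root label $\rho_2$ that has a child $\rho_1(g)$ for each successor $g$ of $y$. All these successors are wires.

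The problem $\Gamma$ consists of the subsumptions of Lemma~\ref{lem:counter} and of constraints expressing the following conditions.
\begin{enumerate}[label=(\Roman*)]
\item $u_{2,y}\in\sem{Z_{x,z}}$ for every walk $(x,z,y)$ that starts in layer $6$.
\item For $3\le k\le T$ and $x\in G_{2k}$, there is an atom that
\begin{itemize}
\item lies in $\sem{U_x}$, and in $\sem X$ for all $X\in\cC(k,\cM)$;
\item lies in $\sem{Z_{x',z'}}$ for every walk $(x',z',x)$ that starts in layer $2k+2$, if $k<T$;
\item lies outside $\sem{\Diamond Z_{x,z}}$ for all numbers $z$.
\end{itemize}
\item For $3\le k\le T$, $x\in G_{2k}$, and each colour $c\notin\cL_k(x)$, there is an atom that lies in $\sem X$ for all $X\in\cC(k,c)$, but outside $\sem{U_x}$.
\end{enumerate}
Condition (I) is a set of subsumptions $Z_{x,z}\sqsubseteq^?u_{2,y}$. For (II) and (III), we apply Lemma~\ref{lem:forall} once for each number $x$. In (II), the input of the circuit is $k$, and $B$ is the conjunction of the terms $\Diamond Z_{x,z}$. In (III), the input is $(k,c)$, and $B=U_x$. Thus $\Gamma$ is a basic problem that can be computed in polynomial time.

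\subsection{Soundness}

\begin{lem}\label{lem:sound}
If $\Gamma$ has a solution, over any signature, then there is a good colouring.
\end{lem}

\begin{proof}
For $k\ge3$, let $u_{k,x}$ be an atom given by (II). For all $k\ge2$, we have $u_{k,x}\le\full(k,\cM)$. Moreover, $u_{k-1,y}\in\sem{Z_{x,z}}$ for every walk $(x,z,y)$ that starts in layer $2k\ge6$.

To each non-empty initial segment $w$ of a $k$-window with front $x$, we assign a node $\nu_k(w)$ of depth $|w|-1$ in $u_{k,x}$. For $k\ge3$, and for possibly empty $w$, we ensure that
\begin{equation}\label{eq:shift}
\nu_k(x,z,w)\not\le\nu_{k-1}(w,v)\qquad\text{for every successor $v$ of the last vertex of }(x,z,w).
\end{equation}
Let $\nu_k(x)$ be the root, and let $\nu_2(y,g)$ be the child $\rho_1(g)$ of $u_{2,y}$. For $k\ge3$, we use induction on $k$ and then on the length of the segment. Since $u_{k,x}\notin\sem{\Diamond Z_{x,z}}$, we can choose a child $\nu_k(x,z)$ of the root outside $\sem{Z_{x,z}}$. This gives \eqref{eq:shift} for empty $w$.

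Suppose now that $(x,z,w,v)$ is still an initial segment of a $k$-window. The two nodes in \eqref{eq:shift} have the same label, because both are $\le\full(k-|w|-1,\cM)$. Hence the first has a child outside $P(\nu_{k-1}(w,v))$. We take this child as $\nu_k(x,z,w,v)$, and \eqref{eq:shift} holds again.

For a complete $k$-window $w$, the node $\nu_k(w)$ has the label $\rho_1$, and $c:=P(\nu_k(w))$ is a colour. We assign $c$ to $w$. The $2$-windows receive their prescribed colours, which belong to $\cL_2$. By \eqref{eq:shift}, no colour is contained in the colour of a source. Finally, let $k\ge3$ and let $x$ be the front of $w$. Then $\full(k,c)\le u_{k,x}$, so every atom $\le\full(k,c)$ lies in $\sem{U_x}$. By (III) and Lemma~\ref{lem:counter}(a), this implies $c\in\cL_k(x)$.
\end{proof}

\subsection{Completeness}

\begin{lem}\label{lem:complete}
If there is a good colouring, then $\Gamma$ has a solution over $\{r_0,r_1\}$.
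\end{lem}

\begin{proof}
Define a tree $u_{k,x}$ with one node $\nu_k(w)$ for each non-empty initial segment $w$ of a $k$-window with front $x$. This node has the label $\rho_{k-|w|+1}$. Its children are the extensions of $w$ by one vertex or, if $w$ is a complete window, the paths in the colour of $w$. For $k=2$, this agrees with the earlier definition. We have $u_{k,x}\le\full(k,\cM)$. Also, every child of the root is $\ge\rho_{k-1}\cdots\rho_1$, since every vertex outside layer $3$ has a successor.

Property \eqref{eq:shift} holds by downward induction on $|w|$. For complete windows, it is the condition on sources. Otherwise, the child $\nu_k(x,z,w,v)$ maps into no child of $\nu_{k-1}(w,v)$, by the induction hypothesis.

Take the solution from Lemma~\ref{lem:counter}(b). Substitute for $U_x$ the conjunction of the trees $u_{k,x}$ with $k\ge3$. Substitute for $Z_{x,z}$ the conjunction of the trees $u_{k-1,y}$, over all $k\ge3$ and all walks $(x,z,y)$ that start in layer $2k$. Then (I) holds.

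The atom $u_{k,x}$ satisfies the first two requirements of (II). For the third, we need a child of its root outside $\sem{Z_{x,z}}$. By \eqref{eq:levels}, only conjuncts $u_{k-1,y}$ of $\sigma(Z_{x,z})$ matter. If $z$ is a successor of $x\in G_{2k}$, then $\nu_k(x,z)$ is such a child, by \eqref{eq:shift}. Otherwise there are no such conjuncts, and any child will do.

For (III), we use the atom $\full(k,c)$. If it belonged to $\sem{U_x}$, then \eqref{eq:levels} would give $\full(k,c)\le u_{k,x}$. So $c$ would be contained in the colour of a $k$-window with front $x$, and hence would belong to $\cL_k(x)$. By Lemma~\ref{lem:forall}, the substitution extends to the auxiliary variables.
\end{proof}

By Lemmas~\ref{lem:val}, \ref{lem:col}, \ref{lem:sound}, and~\ref{lem:complete}, $\Gamma$ is solvable iff the torus can be tiled. Together with Theorem~\ref{thm:upper} and Remark~\ref{rem:open}, this proves our main result.

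\begin{thm}\label{thm:main}
Disunification in \EL{} is \NN-complete. The lower bound holds for basic problems with two role names and no concept constants. Both bounds remain true if solutions may contain variables or symbols outside the signature.\qed
\end{thm}

\section{Related work}\label{sec:related}

The closest work is~\cite{BBM16}, from which we take the problem and its flat form. The decision procedure for unification in~\cite{BaMo10} shows that atoms of the input suffice to build a unifier. In Lemma~\ref{lem:avoid}, these atoms play the same part, and the forest supplies the additional atoms that dissubsumptions require. For the logic $\mathcal{FL}_0$, unification~\cite{BaNa01} and disunification~\cite{BaOk12} are both \textsc{ExpTime}-complete. Negative constraints thus cost nothing in $\mathcal{FL}_0$, whereas they raise the complexity in \EL{} from NP to \NN.

The description of subsumption by tree homomorphisms goes back to~\cite{BKM99}. Kriegel~\cite{Kri19} shows that \EL{} concepts form a distributive, graded lattice, and studies its neighbourhood relation. The modification in Lemma~\ref{lem:crit} is a step to a neighbour of this kind. Under the map $C\mapsto\sem C$, existential restriction resembles a powerset operator. Set theories with such an operator have been decided through small model properties~\cite{COU02}, although their powerset is not taken relative to an order.

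Our lower bound builds on a known link between walks and iterated powersets. The relation between colourings of a digraph and of its arc graph is due to Harner and Entringer~\cite{HE72} and to Poljak and R\"odl~\cite{PR81}. Rorabaugh, Tardif, Wehlau, and Zaguia~\cite{RTWZ16} show that colourings of iterated arc graphs correspond to maps into iterated lattices of ideals. The argument around \eqref{eq:shift} is a version of this correspondence. The wires, and the encoding of exponentially many iterations by polynomially many constraints, are specific to our setting. Fact (F2) is an elementary weak form of the periodicity theorem of Fine and Wilf~\cite{FW65}.

\section{Conclusions}\label{sec:concl}

We have determined the complexity of disunification in \EL, for ground as well as non-ground solutions. By the nondeterministic time hierarchy theorem, the problem does not belong to \textsc{NExpTime}. So there is no nondeterministic polynomial reduction to local disunification, and the restrictions studied in~\cite{BBM16} lower the complexity provably.

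Our lower bound uses two role names to delimit paths of exponential length. For a single role name we have only the upper bound, and the exact complexity remains open. We have also not considered disunification with respect to a background ontology.

\begin{thebibliography}{99}

\bibitem{AC75}
A.~V. Aho and M.~J. Corasick.
Efficient string matching: an aid to bibliographic search.
\emph{Communications of the ACM} 18(6):333--340, 1975.

\bibitem{BBM16}
F.~Baader, S.~Borgwardt, and B.~Morawska.
Extending unification in \EL{} to disunification: the case of dismatching and local disunification.
\emph{Logical Methods in Computer Science} 12(4:1):1--28, 2016.

\bibitem{BKM99}
F.~Baader, R.~K\"usters, and R.~Molitor.
Computing least common subsumers in description logics with existential restrictions.
In \emph{Proc.\ IJCAI 1999}, pages 96--101.

\bibitem{BaMo10}
F.~Baader and B.~Morawska.
Unification in the description logic \EL.
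\emph{Logical Methods in Computer Science} 6(3:17):1--31, 2010.

\bibitem{BaNa01}
F.~Baader and P.~Narendran.
Unification of concept terms in description logics.
\emph{Journal of Symbolic Computation} 31(3):277--305, 2001.

\bibitem{BaOk12}
F.~Baader and A.~Okhotin.
Solving language equations and disequations with applications to disunification in description logics and monadic set constraints.
In \emph{Proc.\ LPAR-18}, LNCS 7180, pages 107--121, 2012.

\bibitem{BGG97}
E.~B\"orger, E.~Gr\"adel, and Y.~Gurevich.
\emph{The Classical Decision Problem}. Springer, 1997.

\bibitem{COU02}
D.~Cantone, E.~G. Omodeo, and P.~Ursino.
Formative processes with applications to the decision problem in set theory, I. Powerset and singleton operators.
\emph{Information and Computation} 172(2):165--201, 2002.

\bibitem{FW65}
N.~J. Fine and H.~S. Wilf.
Uniqueness theorems for periodic functions.
\emph{Proceedings of the AMS} 16:109--114, 1965.

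\bibitem{HE72}
C.~C. Harner and R.~C. Entringer.
Arc colorings of digraphs.
\emph{Journal of Combinatorial Theory, Series B} 13:219--225, 1972.

\bibitem{Kri19}
F.~Kriegel.
The distributive, graded lattice of \EL{} concept descriptions and its neighborhood relation (extended version).
arXiv:1901.05919, 2019.

\bibitem{PR81}
S.~Poljak and V.~R\"odl.
On the arc-chromatic number of a digraph.
\emph{Journal of Combinatorial Theory, Series B} 31:190--198, 1981.

\bibitem{RTWZ16}
D.~Rorabaugh, C.~Tardif, D.~Wehlau, and I.~Zaguia.
Iterated arc graphs.
arXiv:1610.01259, 2016.

\end{thebibliography}

\end{document}
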